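\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Horo-convexity of level sets in hyperbolic space]{Horo-convexity of the level sets of the first Dirichlet eigenfunction in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the superlevel sets of the first Dirichlet eigenfunction of a bounded horo-convex domain in $\mathbb H^n$ are horo-convex, in every dimension and with no restriction on the diameter. This was known in the plane and for small domains. For $n\ge3$ it improves the estimate $\kappa_1\kappa_2>1$ of Zhang and Zhou for the two smallest principal curvatures to $\kappa_1>1$ on strictly horo-convex domains. The hypothesis is sharp: no lower bound $\kappa_0<1$ on the boundary curvatures forces the superlevel sets even to be connected. The proof combines a domain deformation with a maximum principle for a gradient-dependent modification of the Hessian of $-\log u$.
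\end{abstract}

\maketitle

\section{Introduction}

Which notions of convexity pass from a domain to the level sets of its first eigenfunction? We consider this question for the problem
\begin{equation}\label{eq:u}
\begin{cases}
\Delta u=-\lambda u,\quad u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
In Euclidean space ordinary convexity does, by the log-concavity theorem of Brascamp and Lieb \cite{BL}. The same is true on the sphere, as Lee and Wang \cite{LW} showed with the continuity method of Singer, Wong, Yau and Yau \cite{SWYY}. That method is closely related to the constant rank theorems of Caffarelli and Friedman \cite{CF} and Korevaar and Lewis \cite{KL}.

In hyperbolic space geodesic convexity is not inherited; see Shih \cite{Sh} and Bourni, Clutterbuck, Nguyen, Stancu, Wei and Wheeler \cite{BC}. The natural substitute is horo-convexity. A domain is \emph{horo-convex} if its closure is an intersection of horoballs. For a smooth domain this means that the principal curvatures of the boundary are at least $1$, and we speak of \emph{strict} horo-convexity when they exceed $1$.

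Grossi and Provenzano \cite{GP} proved that $u$ has a single critical point on a horo-convex domain in $\HH^2$. Wei and Xiao \cite{WX} proved that $v=-\log u$ satisfies $\nabla^2v\ge|\nabla v|g$ on horo-convex domains of small diameter in $\HH^n$. This makes the level sets horo-convex, but the inequality fails on large balls. Dai, Ennis, Nguyen and Wei \cite{DENW} obtained horo-convex level sets for all diameters when $n=2$, by a nodal set argument specific to surfaces. For $n\ge3$ and arbitrary diameter, the strongest result we know is that of Zhang and Zhou \cite{ZZ}. They proved $\nabla^2v>0$ and showed that, on a strictly horo-convex domain, the two smallest principal curvatures of each level set satisfy $\kappa_1\kappa_2>1$. This leaves open whether $\kappa_1$ can fall below $1$.

We show that it cannot. For $0<t<\max_\Omega u$, let $\Sigma_t=\{u=t\}$, oriented by the outward normal of $\{u>t\}$.

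\begin{theorem}\label{thm:main}
Let $n\ge3$ and let $\Omega\subset\HH^n$ be a bounded smooth horo-convex domain. Then all principal curvatures of every $\Sigma_t$ are at least $1$. If $\Omega$ is strictly horo-convex, they are all greater than $1$.
\end{theorem}

Smoothness of the boundary can be removed by approximation.

\begin{corollary}\label{cor}
Let $n\ge3$ and let $\Omega\subset\HH^n$ be any bounded horo-convex domain. Then every superlevel set of $u$ is horo-convex.
\end{corollary}

Large balls show that the constant $1$ in the conclusion is optimal. The constant in the hypothesis is optimal as well.

\begin{theorem}\label{thm:sharp}
For $n\ge2$ and $0<\kappa_0<1$ there is a bounded smooth domain in $\HH^n$, with boundary principal curvatures greater than $\kappa_0$, on which $u$ has a disconnected superlevel set.
\end{theorem}

\begin{remark}
For $n=2,3$, \cite{ZZ} also bounds the Gauss curvature of $\Sigma_t$ from below by its minimum on $\partial\Omega$. Theorem \ref{thm:main} does not contain that estimate, and we do not decide whether $\kappa_1\ge\min_{\partial\Omega}\kappa_1$ holds for $n\geq 3$.
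\end{remark}

Here is the idea of the proof. With $a=|\nabla v|$ and $\nu=\nabla v/a$, an inequality
\begin{equation}\label{eq:goal}
\nabla^2v\ge a(g-\nu\otimes\nu)+\psi(a)\,\nu\otimes\nu
\end{equation}
gives horo-convex level sets, whatever the function $\psi$ is. The choice $\psi=a$ is that of \cite{WX}. The choice $\psi=0$ corresponds to horospherical convexity of the function $v$ (see \cite{CK}), and it produces a term of the wrong sign in the maximum principle. We construct a sign-changing $\psi$ for which \eqref{eq:goal} cannot degenerate along a deformation of the domain. Its form is suggested by the planar Hessian inequality of \cite{DENW}, and the deformation scheme follows \cite{WX,ZZ}. The estimate of Zhang and Zhou is an essential input: where $\psi<0$, it forces extra convexity in the directions transverse to a null vector.

Section \ref{sec:pre} introduces the auxiliary tensor and the deformation. Section \ref{sec:null} derives a necessary condition at a null vector. Sections \ref{sec:pos} and \ref{sec:neg} show, by elementary estimates, that this condition fails where $\psi\ge0$ and where $\psi<0$, respectively. The main results are proved in Section \ref{sec:proofs}.

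\section{Preliminaries}\label{sec:pre}

Until Section \ref{sec:proofs}, $n\ge3$ and $\Omega$ is bounded, smooth and strictly horo-convex, unless we say otherwise. We put $m=n-1$. Latin indices run from $1$ to $n$ and Greek indices from $1$ to $m$.

\subsection{Geometry of level sets}
Write $A=\nabla^2v$. At regular points we use orthonormal frames with $e_n=\nu$, and $Y^\top$ is the part of a vector $Y$ orthogonal to $\nu$. The second fundamental form of $\Sigma_t$ is $A_{\alpha\beta}/a$.

We use the following result, established in \cite[Theorem 1.3 and Sections 4.2, 5.2]{ZZ}. Its second assertion is the inequality $\phi<1$ for the auxiliary function of that paper.

\begin{theorem}[Zhang--Zhou]\label{thm:ZZ}
We have $A>0$ in $\Omega$. At every regular point, $a^2\det(A^{-1}|_\Pi)<1$ for all two-planes $\Pi$ orthogonal to $\nu$.
\end{theorem}

The tangential block of $A^{-1}$ is the inverse of $H_{\alpha\beta}=A_{\alpha\beta}-A_{\alpha n}A_{\beta n}/A_{nn}$. So the two smallest eigenvalues of $H$ have product greater than $a^2$, and therefore
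\begin{equation}\label{eq:ZZ}
H_{11}+H_{\alpha\alpha}>2a\qquad(2\le\alpha\le m).
\end{equation}

\subsection{Hyperbolic geometry}
The function $v$ solves $\Delta v=\lambda+a^2$, and $\delta:=\lambda-m^2/4$ is positive \cite[Lemma 2.1]{ZZ}. Let $L=\Delta-2\nabla_{\nabla v}$. The Ricci identities give
\begin{gather}
v_{ijk}-v_{ikj}=\delta_{ij}v_k-\delta_{ik}v_j,\label{eq:ricci}\\
L\nabla v=-m\nabla v,\qquad LA=2A^2+2\,dv\otimes dv-2nA+2\lambda g;\label{eq:LA}
\end{gather}
see \cite[Sections 2.2, 5.1]{ZZ}.

\subsection{The auxiliary tensor}
We first fix a function of a real variable $y$, independent of $n$ and $\Omega$. Dots denote derivatives in $y$, and $z=2y-1$. Let $P\in C^1(\mathbb R)$ be given by
\[
P=-\frac{3+\log|y|}{160}\quad(y\le-1),\qquad P=\frac{y-2}{160}\quad(-1\le y\le\tfrac38),
\]
and, for $y\ge\frac38$, by
\[
\ddot P=\begin{cases}0.07,&\frac38<y<\frac34,\\ 0.052,&\frac34<y<1,\end{cases}
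\qquad
z\ddot P=\begin{cases}0.04,&1<z<2,\\ 0.027,&2<z<16,\\ 0.025,&16<z<32,\\ 0.02,&32<z<64,\\ 1.6/z,&z>64.\end{cases}
\]
At a jump, $\ddot P$ denotes the smaller one-sided value. Set
\[
U=\frac{2y+1}4+P,\qquad \chi=\dot P .
\]
Then $P$ is convex, $0<\chi<0.116$, and $U<0$ exactly when $y<-38/81$. Moreover,
\begin{equation}\label{eq:Ubounds}
U\le\tfrac14+0.62y\quad(y\ge0),\qquad |P|\le\frac{2+|y|}{160},\quad U\ge-0.27y^2\quad(y\le0).
\end{equation}
In particular we may define
\[
T=y^2+\delta,\qquad \eta=\frac{U}{T+U},\qquad \zeta=1-\eta>0,\qquad \Psi=\eta T,\qquad S=\zeta T .
\]

At a regular point of $v$ we now put
\[
\mu=\frac a\lambda,\qquad y=\frac1\mu-\frac m2,\qquad \psi(a)=a\mu\,\Psi(y),
\]
\begin{equation}\label{eq:W}
W=A-a(g-\nu\otimes\nu)-\psi(a)\,\nu\otimes\nu .
\end{equation}
Since $\lambda+a^2-ma=a\mu T$, we have $\tr W=a\mu S>0$. If $U>0$, then $0<\Psi\le U\le y+1\le1/\mu$. Hence $\psi\le a$ always, and $\psi>0$ for small $a$. Thus $W$ extends continuously to critical points by $W=A$.

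\subsection{The ball case and boundary convexity estimate}

\begin{proposition}\label{prop:start}
\textup{(i)} On a ball of radius $R$ with $\coth R\ge2$, we have $W>0$.

\textup{(ii)} For a smooth compact family of strictly horo-convex domains, $W>0$ in a boundary neighborhood of uniform width.
\end{proposition}

\begin{proof}
(i) Compare \cite[Lemma 2.1]{WX}. The function $v=v(r)$ is radial, with $v'>0$ for $r>0$ and $v''(0)=\lambda/n$. The eigenvalues of $W$ are $v'(\coth r-1)$ and $v''-\psi\ge v''-v'$. At a first zero of $v''-v'$, differentiating $v''+m\coth r\,v'=\lambda+v'^2$ would give
\[
(v''-v')'=v'\big(2v'-1+m(\coth^2r-\coth r-1)\big)>0,
\]
which is impossible.

(ii) Near the boundary $a\to\infty$ by Hopf's lemma, so $y\to-m/2\le-1$ and $\psi<0$. Also $A_{nn}>0$, and
\[
\frac{H_{\alpha\beta}}a=\frac1{|\nabla u|}\Big(-u_{\alpha\beta}-\frac{u\,u_{\alpha n}u_{\beta n}}{u_n^2-uu_{nn}}\Big)
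\]
tends uniformly to the second fundamental form of the boundary. Hence $(H_{\alpha\beta})>a(\delta_{\alpha\beta})$, and so $W\ge A-a(g-\nu\otimes\nu)>0$.
\end{proof}

\subsection{Domain deformation}
We work in the Poincar\'e ball with $0\in\Omega$, and write $t\Omega$ for a Euclidean dilate.

\begin{proposition}\label{prop:deform}
If $\Omega$ is smooth and horo-convex, then $t\Omega$ is strictly horo-convex for $0<t<1$. Every strictly horo-convex domain can be joined to an arbitrarily small ball by a piecewise smooth path of smooth strictly horo-convex domains.
\end{proposition}

\begin{proof}
Let $N$ be the Euclidean outer normal at $q\in\partial\Omega$ and let $h=q\cdot N$. Hyperbolic and Euclidean principal curvatures are related by $\kappa=\frac12(1-|q|^2)\kappa^E+h$. If $\kappa\ge1$, then $\kappa^E\ge2(1-h)/(1-|q|^2)>0$. Since $|h|\le|q|$, the corresponding curvature of $t\Omega$ is at least
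\[
\frac{(1-t^2|q|^2)(1-h)}{t(1-|q|^2)}+th\ge\frac{1-t^2h^2}{t(1+h)}+th=1+\frac{(1-t)(1-th)}{t(1+h)}>1 .
\]
For the second claim, first dilate to $t_0\Omega$. Then follow the Minkowski combinations $t_0((1-s)\Omega+sB)$, where $B=\{|q|<\frac12\}$. For small $t_0$ their curvatures are uniformly large.
\end{proof}

\section{The null vector condition}\label{sec:null}

Define the following functions of $y$:
\begin{gather*}
d=1-2y\eta,\qquad h=d-\frac\eta2,\qquad \rho=2\eta U,\qquad \omega=\zeta\dot U-2y\eta,\\
\beta=1-\dot\Psi,\qquad c=1+\beta,\qquad G=\beta+2d\omega-\zeta\rho,\qquad Q=\zeta^2\rho+4d\beta-2d^2 .
\end{gather*}
Differentiating $\Psi=TU/(T+U)$ gives
\begin{equation}\label{eq:Psi}
\dot\Psi=\zeta^2\dot U+2y\eta^2=\tfrac12-\eta h+\zeta^2\chi,\qquad
\ddot\Psi=\zeta^2\ddot U+2\eta^2-\frac{2\zeta\omega^2}T,\qquad \zeta\omega=d-\beta .
\end{equation}
For a real variable $\sigma$ put
\[
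X=T-\sigma,\qquad x=X/T,\qquad k=1+(1+x)h,
\]
\begin{equation}\label{eq:F}
F(\sigma)=(\ddot U+2\mu\chi)\zeta^2X^2+2G\sigma+\frac QS\sigma^2+2\mu\Psi k\sigma .
\end{equation}
This is a quadratic polynomial in which $\sigma^2$ has coefficient $F_2=\zeta^2\ddot U+Q/S+\mu(2\dot\Psi-1)$.

\begin{proposition}\label{prop:null}
Suppose that $W\ge0$ near a regular point $x_0$ and that $WE=0$ at $x_0$, where $E=re_1+s\nu$. Write $\hat W=W/(a\mu)$ and
\[
w=\hat W_{nn},\qquad \sigma=\sum_\alpha\hat W_{\alpha\alpha}=S-w,\qquad b^2=\sum_\alpha\hat W_{\alpha n}^2,\qquad N_i=\sum_{\alpha\ge i}|\hat We_\alpha|^2 .
\]
Then, at $x_0$,
\begin{equation}\label{eq:null}
s^2\big(F(\sigma)+F_2b^2\big)+\mu\big(r^2N_2+cs^2N_1\big)\le0 .
\end{equation}
\end{proposition}

\begin{proof}
If $\ddot U$ jumps at $y(x_0)$, replace $U$ locally by a $C^2$ function below it with the same value, the same slope and the smaller second derivative. Since $\Psi$ increases with $U$, the hypotheses persist. So we may assume that $W$ is $C^2$.

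Primes denote derivatives in $a$. Put $\theta=\psi/a$, $\bar S=\tr W$, $\bar w=W_{nn}$ and $\bar\sigma=\bar S-\bar w$. Since $y'=-1/(a\mu)$,
\begin{equation}\label{eq:change}
\theta=\mu\Psi,\qquad \psi'=2\mu\Psi-\dot\Psi,\qquad a\mu\psi''=\ddot\Psi-2\mu\dot\Psi+2\mu^2\Psi .
\end{equation}
In particular $c=\psi'+2(1-\theta)$ and $\beta=1-\theta+a\theta'$.

\smallskip\noindent\textbf{Step 1.} We compute $(LW)(E,E)$. We have $W(E,E)=A(E,E)-f(\nabla v)$, where
\[
f(Y)=|Y||E|^2-\big(|Y|-\psi(|Y|)\big)\ip YE^2/|Y|^2 .
\]
At the point $a\nu$, this function satisfies $Df(\nabla v)=a(r^2+\psi's^2)$ and
\[
D^2f(Y,Y)=\frac{r^2+cs^2}a|Y^\top|^2-\frac{2(1-\theta)}a\ip Y{E^\top}^2+4\theta'sY_n\ip Y{E^\top}+\psi''s^2Y_n^2 .
\]
By \eqref{eq:LA}, $(LW)(E,E)=(LA)(E,E)+mDf(\nabla v)-\sum_iD^2f(Ae_i,Ae_i)$. The condition $WE=0$ gives $AE=aE^\top+\psi s\nu$ and
\begin{gather*}
|AE^\top|^2=a^2r^2+s^2(2a\bar w+|W\nu|^2),\qquad \ip{AE^\top}{A\nu}=-s\big((a+\psi)\bar w+|W\nu|^2\big),\\
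\sum_\alpha|Ae_\alpha|^2=ma^2+2a\bar\sigma+\sum_\alpha|We_\alpha|^2 .
\end{gather*}
Substituting these and $\lambda+a^2=\bar S+ma+\psi$, we find
\begin{equation}\label{eq:LW}
(LW)(E,E)=2(|E|^2+2\beta s^2)\bar w+s^2I-\frac{r^2+cs^2}a\sum_\alpha|We_\alpha|^2,
\end{equation}
where
\[
I=2\psi^2-2\beta\bar\sigma+4\psi\theta'\bar w+\frac{2(1-\theta)+4a\theta'}a|W\nu|^2-\psi''|A\nu|^2 .
\]

\smallskip\noindent\textbf{Step 2.} We bound $(LW)(E,E)$ from below by varying the extension of $E$, as in Andrews' tensor maximum principle \cite{An}. Let $B(Y,Z)=(\nabla_YW)(E,Z)$. For every extension of $E$, the function $W(E,E)$ has a minimum at $x_0$. Hence $B(\cdot,E)=0$ and
\[
(LW)(E,E)+4\sum_iB(e_i,\nabla_iE)+2\sum_iW(\nabla_iE,\nabla_iE)\ge0 .
\]
The vectors $\nabla_iE$ are arbitrary. So each $B_i=B(e_i,\cdot)$ lies in the range of $W$, and, with the inverse taken on that range,
\[
(LW)(E,E)\ge2\sum_iW^{-1}(B_i,B_i).
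\]

Differentiate \eqref{eq:W} using $\nabla_Ya=A(Y,\nu)$ and $\nabla_Y\nu=(AY)^\top/a$, and commute derivatives by \eqref{eq:ricci}. This gives $B(Y,Z)=B^0(Y,Z)-W(Y,\nu)\ip{E+\beta s\nu}Z$, where
\[
B^0=\nabla_EA+(a-\psi)(\nu\otimes E^\top+E^\top\otimes\nu)-\psi s\big(g+(\psi'-1)\nu\otimes\nu\big)+(1-\theta)sW .
\]
The form $B^0$ is symmetric. As $\tr\nabla_EA=2a\psi s$, its trace is $sJ$ with $J=\psi\bar S'+(1-\theta)\bar S$. Therefore $\tilde B(Y,Z)=B(Y,Z)-\ip EYW(Z,\nu)$ satisfies $\tilde B(\cdot,E)=0$ and
\[
\tr\tilde B=s(J-\beta\bar w),\qquad \tilde B(Y,Z)-\tilde B(Z,Y)=\beta s\big(Y_nW(Z,\nu)-Z_nW(Y,\nu)\big).
\]
In particular $\tilde B(E,\nu)=\beta s^2\bar w$, so that
\[
\sum_iW^{-1}(B_i,B_i)=(|E|^2+2\beta s^2)\bar w+\sum_iW^{-1}(\tilde B_i,\tilde B_i).
\]
In an eigenbasis of $W$, apply the Cauchy--Schwarz inequality to the diagonal entries of $\tilde B$ and to each pair $\tilde B_{ij},\tilde B_{ji}$. We obtain
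\[
\bar S\sum_iW^{-1}(\tilde B_i,\tilde B_i)\ge(\tr\tilde B)^2+\sum_{i<j}(\tilde B_{ij}-\tilde B_{ji})^2=s^2|J\nu-\beta W\nu|^2 .
\]
Comparison with \eqref{eq:LW} now yields
\begin{equation}\label{eq:raw}
s^2\Big(\frac2{\bar S}|J\nu-\beta W\nu|^2-I\Big)+\frac{r^2+cs^2}a\sum_\alpha|We_\alpha|^2\le0 .
\end{equation}

\smallskip\noindent\textbf{Step 3.} Divide \eqref{eq:raw} by $a\mu$. We use \eqref{eq:change} and the identities
\[
r^2|We_1|^2=s^2|W\nu|^2,\qquad J=a\mu(S-\Psi\dot S+\mu\Psi S),\qquad a\mu=1-2\mu y+\mu^2T .
\]
We also use $|\hat W\nu|^2=w^2+b^2$, $w+\Psi=X$ and $S-\Psi\dot S-\beta w=\beta\sigma+S\omega$. The terms of order $\mu^2$ cancel, and we get \eqref{eq:null} with $F$ replaced by
\[
\Big[\ddot\Psi X^2-2\Psi^2+2\beta\sigma+\frac2S(\beta\sigma+S\omega)^2\Big]+\mu\big[2\dot\Psi X^2-w^2+4\Psi\sigma-4y\Psi^2\big].
\]
By \eqref{eq:Psi}, the first bracket is $\ddot U\zeta^2X^2+2G\sigma+Q\sigma^2/S$ and the second is $2\chi\zeta^2X^2+2\Psi k\sigma$. This is \eqref{eq:F}.
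\end{proof}

\section{The case $U\ge0$}\label{sec:pos}

\begin{proposition}\label{prop:pos}
In Proposition \ref{prop:null}, it is impossible that $s\ne0$ and $U\ge0$.
\end{proposition}

Assume $U\ge0$ and put $j=d/\zeta=1-zU/T$. By \eqref{eq:Ubounds}, $j\ge-\frac14$. The quantities $\tilde G=G/\zeta^2$ and $M=(Q+2\zeta G)/\zeta^3$ are
\begin{equation}\label{eq:GM}
\begin{aligned}
\tilde G&=(1-\dot U)(1-2j)+2j^2+\tfrac UT(1-j-2U),\\
M&=2(1-\dot U)+2j^2+\tfrac{2U}T(1+j+j^2-U).
\end{aligned}
\end{equation}
With $\delta_1=\delta+\frac14$ and $\gamma=Tj=\delta_1-Pz$, we also have
\begin{equation}\label{eq:G2}
T^2\tilde G=\tfrac32\gamma^2-2\delta_1U^2+\chi T(2\gamma-T).
\end{equation}
The values of $\ddot P$ for $y>0$ were chosen to make the next lemma true.

\begin{lemma}\label{lem:disc}
If $U\ge0$, then $M>0$ and $\ddot U\,TM\ge\min\{\tilde G,0\}^2$.
\end{lemma}

\begin{proof}
\textbf{Case 1.} $y\le\frac38$. Here $j\ge1$ and $U<\frac12$, so $M>0$. The concave function $\sqrt3(\frac14-Pz)-U$ is positive at $y=-\frac12$ and at $y=\frac38$. Since $Pz\ge0$ and $\delta_1\ge\frac14$, it follows that $\sqrt3\,\gamma\ge2\sqrt{\delta_1}\,U$. As $\gamma\ge T$, \eqref{eq:G2} gives $\tilde G\ge0$.

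\smallskip\noindent\textbf{Case 2.} $\frac38<y<1$. In terms of $\vartheta=U/T\in(0,U/y^2]$,
\[
\tilde G=(1+\dot U)(1-2z\vartheta)-2U\vartheta+z(2z+1)\vartheta^2 .
\]
For $z\le0$ this is concave in $\vartheta$ and positive at $0$. For $z\ge0$ it is nonincreasing, because $z\le y^2$ and $2U\le1+\dot U$. So $\tilde G\ge\min\{0,\tilde G_0\}$, where $\tilde G_0$ is the value at $\delta=0$. By \eqref{eq:G2},
\[
-y^4\tilde G_0=\frac{2y^2+2y-1}{16}+(2y-\tfrac12)P+y^2(y^2-\tfrac12)\chi+\frac{1-3z^2}2P^2+2\chi Pzy^2 .
\]
For $y\le\frac34$ we have $P=0.035y^2-0.02y-0.007578125$ and $\chi=0.07y-0.02$. For $y\ge\frac34$ these expressions are upper bounds. The last two terms above sum to at most $10^{-4}+10^{-3}y^5$. Hence
\[
-y^4\tilde G_0\le N(y):=-0.0586+0.12y+0.0775y^2+0.035y^3-0.02y^4+0.071y^5 .
\]
The quotient $N/y^4$ increases on $[\frac38,\frac12]$. On $[\frac12,1]$, the only critical point of $N/y^{7/2}$ is a maximum in $(0.56,0.57)$. This gives the first row of the following table.
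\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
y&[\frac38,\frac12]&[\frac12,\frac34]&[\frac34,1]\\\hline
-\tilde G\le&0.42&0.315/\sqrt y&0.275/\sqrt y\\
TM\ge&2.6&1.45/y&1.49/y
\end{array}
\]
We turn to the second row. If $y\le\frac12$, then $j\ge1$ and $TM\ge2.97y^2+2U(3-U)>2.6$. If $y\ge\frac12$, then $j>0$ and $TM$ increases with $\delta$, so we may take $\delta=0$. We then have $2U(1-U)=\frac18+\frac12(y-y^2)+\gamma-2P^2$, $\chi\le0.0455$ and $|P|\le0.009$. Thus
\[
yTM\ge0.409y^3+0.5y^2+(\gamma+0.1248)y+\gamma+\frac{2\gamma^2+0.482\gamma}y+\frac{\gamma^2}{y^2}+\frac{0.482\gamma^2}{y^3}.
\]
For constant $\gamma>0$ the right side is convex in $y$. On $[\frac12,\frac45]$ we may replace $\gamma$ by its lower bound $\frac14$. The resulting function has its minimum $1.452\ldots$ near $y=0.65$, and exceeds $1.49$ from $y=\frac34$ on. On $[\frac45,1]$ we may replace $\gamma$ by $0.243$, and the resulting function is increasing and exceeds $1.5$. This proves the table.

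The claim now follows from $0.07\cdot2.6>0.42^2$, $0.07\cdot1.45>0.315^2$ and $0.052\cdot1.49>0.275^2$.

\smallskip\noindent\textbf{Case 3.} $z\ge1$. Now $-\frac14\le j<1$. Put $\bar\chi=2P/z$. Then $0<\bar\chi\le\chi$ and $\bar\chi$ is increasing. With
\[
b_0=\chi+\bar\chi,\qquad b_1=\tfrac12-2\chi-\bar\chi+\tfrac1z,\qquad b_2=2+\tfrac1z,\qquad b_*=b_1-\tfrac23b_0^2,
\]
the formulas \eqref{eq:GM} become
\[
-\tilde G=b_0+b_1j-b_2j^2,\qquad M=b_1(1+j)+2b_0j+2j^2(1-j/z)\ge b_*(1+j).
\]
Here $b_*>0$, and $T=Uz/(1-j)\ge Uz(1+j)$. It therefore suffices to find $\Gamma>0$ such that
\begin{equation}\label{eq:Gamma}
-\tilde G\le\Gamma(1+j),\qquad \Gamma^2\le z\ddot U\cdot Ub_* .
\end{equation}
The first inequality holds for all $j$ as soon as
\begin{equation}\label{eq:Gamma2}
4b_2(\Gamma-b_0)\ge(b_1-\Gamma)^2 .
\end{equation}

If $z\ddot U=\epsilon$ on $[z_0,2z_0]$, then, as functions of $z$,
\[
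\chi(2z_0)=\chi(z_0)+\tfrac\epsilon2\log2,\qquad 2\bar\chi(2z_0)=\bar\chi(z_0)+\chi(z_0)+\epsilon(\log2-\tfrac12).
\]
This gives the values of $\chi$ and $\bar\chi$ below, rounded to five decimals. The listed $\Gamma$ satisfies \eqref{eq:Gamma2} at $z_0$. The last two rows refer to the interval $[z_0,2z_0]$.
\[
\begin{array}{c|ccccccc}
z_0&1&2&4&8&16&32&64\\\hline
\chi&.04550&.05936&.06872&.07808&.08744&.09610&.10303\\
\bar\chi&.01372&.03347&.04903&.06148&.07239&.08233&.09114\\
\Gamma&.183&.143&.138&.148&.163&.180&.195\\\hline
\epsilon&.04&.027&.027&.027&.025&.02&\\
Ub_*\ge&.85&.82&.82&.99&1.35&2.05&
\end{array}
\]
For the last row, note that $b_*-1/z$ is decreasing. If $b^*$ is its value at $2z_0$, then
\[
Ub_*\ge\frac z2\Big(\frac12+\bar\chi(z_0)+\frac1z\Big)\Big(b^*+\frac1z\Big),
\]
and we minimize the right side over $[z_0,2z_0]$.

To pass from the endpoints to the whole interval, write
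\[
-\tilde G=(1-2j)\chi+(1-j)\bar\chi+\frac{j(1-j)}z+\frac j2-2j^2 .
\]
For $j\ge\frac12$ this is at most $\bar\chi/2<0.06$. For fixed $j\le\frac12$ it is a convex function of $1/z$ on $[z_0,2z_0]$, because $\chi$ and $\bar\chi$ are. So the first inequality in \eqref{eq:Gamma} holds with the larger of the two endpoint values of $\Gamma$, and the second is read off from the table.

Finally, for $z\ge64$ we have $\chi<0.11554$. Hence $b_0<0.2311$, $0.1533<b_1<0.2185$, $b_*>0.1177$ and $U/z>0.2955$. Thus $\Gamma=0.232$ satisfies \eqref{eq:Gamma2} and \eqref{eq:Gamma}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
Since $0\le\eta<1$ and $j\ge-\frac14$, we have $h=\zeta j-\eta/2\ge-\frac12$. Hence $c>0$ by \eqref{eq:Psi}. For $0\le\sigma\le S$ we have $X\ge0$ and $k\ge0$, so
\[
F(\sigma)\ge2\mu\chi\zeta^2X^2+\frac{\zeta^2}T\big(\ddot UTX^2+2\tilde GX\sigma+M\sigma^2\big)>0
\]
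by Lemma \ref{lem:disc}. Let $w_i\in[0,S]$ be the eigenvalues of $\hat W$, and $\nu_i$ the components of $\nu$ in an eigenbasis. With the weights $\nu_i^2$, the $w_i$ have mean $w$ and variance $b^2$. Therefore
\[
F(\sigma)+F_2b^2=\sum_i\nu_i^2F(S-w_i)>0,
\]
which contradicts \eqref{eq:null}.
\end{proof}

\section{The case $U<0$}\label{sec:neg}

\begin{proposition}\label{prop:neg}
In Proposition \ref{prop:null}, it is impossible that $s\ne0$ and $U<0$.
\end{proposition}

The last term of \eqref{eq:F} is now negative, and we use \eqref{eq:ZZ} to absorb it.

\subsection{Bounds for the coefficients}
Assume $U<0$ and put
\[
\ell=-y>0.469,\qquad \ep=-\eta>0,\qquad p=2\ep|P|,\qquad \rho_0=\tfrac12(1-d-\ep).
\]
Then
\[
\zeta=1+\ep,\quad 1-d=2\ell\ep,\quad h=d+\tfrac\ep2,\quad \rho=\rho_0+p=\frac{2\ep^2T}\zeta,\quad \dot\Psi=\tfrac12+\ep h+\zeta^2\chi .
\]
From \eqref{eq:Ubounds} and $\chi=\min\{1,1/\ell\}/160$ we get
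\begin{equation}\label{eq:box}
\begin{gathered}
\ep<0.37<\tfrac38,\qquad -\tfrac1{60}\le d<h<1,\qquad \chi\le\tfrac1{160},\qquad (1-d)\chi\le\tfrac\ep{80},\\
p\le\frac{1+4\ep-d}{160},\qquad p\le\sqrt{2\zeta\rho}\,\frac{|P|}\ell\le0.055\sqrt\rho .
\end{gathered}
\end{equation}
For the lower bound on $d$, use $(T+U)d=\delta+\frac14-|P|(2\ell+1)$, which gives
\[
(T+U)(60d+1)\ge0.25\ell^2-2.39\ell+14>0 .
\]
In particular $0<\dot\Psi<1$ and $c>0$.

The definitions of $G$ and $Q$ can be rewritten as
\begin{align*}
2G&=4d^2-(1-\ep)d-2\zeta p-2\chi\zeta(\zeta-2d),\\
Q/\zeta&=\tfrac{1-\ep^2}2+\tfrac{3-5\ep}2d-\tfrac{2(1+2\ep)}\zeta d^2+\zeta p-4\zeta\chi d,\\
\rho(1+2h)^2-Q&=2d^2(1-d)+4d\big((\zeta+d)p+\zeta^2\chi\big).
\end{align*}
Inserting \eqref{eq:box} and writing $d_+=\max\{d,0\}$, we obtain
\begin{align}
2G&\ge4d^2-(1-\ep)d-0.013(1+10\ep),\label{eq:E1}\\
Q/\zeta&\ge\tfrac{1-\ep^2}2+\tfrac{3-5\ep}2d-\tfrac{2(1+2\ep)}\zeta d^2-\tfrac{\zeta}{40}d_+,\label{eq:E2}\\
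\rho(1+2h)^2-Q&\le2d^2(1-d)+\tfrac17d_+,\label{eq:E3}\\
2G+Q&\ge\tfrac{\zeta^2(1-\ep)}2+\tfrac{1-5\ep^2}2d+2(1-2\ep)d^2-0.045 .\label{eq:E4}
\end{align}
Indeed, the terms with $p$ and $\chi$ lower $2G$ by at most $\frac1{80}(\zeta(1+4\ep)+2\zeta^2\ep)+0.0005$. They lower $2G+Q$ by $(1-\ep^2)p+2\zeta^2\chi+4\ep\zeta\chi d<0.045$. For \eqref{eq:E3}, use $(\zeta+d)(1+4\ep-d)\le(1+\frac52\ep)^2$.

\subsection{Reduction to an algebraic inequality}
Suppose that $s\neq0$ and $U<0$ in Proposition \ref{prop:null}. By Theorem \ref{thm:ZZ}, $X=A_{nn}/(a\mu)>0$, so $w=X+|\Psi|>0$. Hence $r\ne0$, and we normalize $r=1$. Writing $\sigma_\alpha=\hat W_{\alpha\alpha}$, we have
\[
\hat W_{1n}=-sw,\qquad \sigma_1=s^2w,\qquad s^2w^2\le b^2\le w\sigma .
\]
Put $\xi=\sigma/T=1-x\in(0,1)$ and $\tau=\sigma/S=\xi/\zeta$. Then $|\Psi|=\ep T$ and $w=(x+\ep)T=(1-\tau)S$.

Inequality \eqref{eq:ZZ} gives, for $\alpha\ge2$,
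\[
\frac{\sigma_\alpha}{s^2}\ge\frac{w^2}X-w=|\Psi|\Big(1+\frac\ep x\Big),\qquad \frac{\sigma_1+\sigma_\alpha}{2s^2}\ge\frac{w^2}{2X}\ge2|\Psi| .
\]
Summing over $\alpha$ and using $1/x\ge1+\xi$, we get the two bounds
\begin{equation}\label{eq:trans}
\frac\sigma{s^2}\ge w+(m-1)\zeta|\Psi|,\qquad \frac\sigma{ms^2}\ge(1+\ep+\ep\xi)|\Psi| .
\end{equation}

We choose numbers $\Lambda$ and $Q_0$ according to the following alternative.
\begin{itemize}
\item[(a)] If $Q\ge0$ and $d\le0.55$, let $\Lambda=2G+Q\tau+\ddot UT\zeta^2x^2/\xi$ and $Q_0=Q$.
\item[(b)] Otherwise, let $\Lambda=\frac35$ and $Q_0=0$.
\end{itemize}
In case (b), $\min\{2G,2G+Q\}\ge\frac35$. If $Q\ge0$, this follows from \eqref{eq:E1}. If $Q<0$, then $d>\frac12$ by \eqref{eq:E2}, and \eqref{eq:E4} applies. In both cases the bounds on $b^2$ give
\[
\ddot U\zeta^2X^2+2G\sigma+\frac QS(\sigma^2+b^2)\ge\Lambda\sigma+\frac{Q_0}Ss^2w^2 .
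\]
Furthermore $N_1\ge b^2+\sigma^2/m$, $2\dot\Psi-1+c=1+\dot\Psi$, and
\[
s^2w^2+\frac{N_2}{s^2}-2|\Psi|k\sigma\ge\sum_\alpha\Big(\frac{\sigma_\alpha^2}{s^2}-2|\Psi|k\sigma_\alpha\Big)\ge s^2\big((w-|\Psi|k)^2-m\Psi^2k^2\big).
\]
Thus \eqref{eq:null}, divided by $s^4$, implies
\[
0\ge\frac{\Lambda\sigma}{s^2}+\frac{Q_0w^2}S+\mu\Big(\dot\Psi w^2+(w-|\Psi|k)^2-m\Psi^2k^2+\frac{c\sigma^2}{ms^2}\Big).
\]

Lemma \ref{lem:LD} below shows that $\Lambda>0$, so we can insert \eqref{eq:trans}. Put $t=\mu/(2\ep)$. The definition of $y$ gives $m\ep=1/t+1-d$, which eliminates the dimension. After division by $S$ we arrive at
\begin{equation}\label{eq:final}
0\ge\frac\Lambda t+t\rho C-D,
\end{equation}
where
\begin{align*}
C&=\frac{\dot\Psi(x+\ep)^2+(x+\ep-\ep k)^2}\ep-(1-d)k^2+c\,\xi(1+\ep+\ep\xi),\\
D&=\rho k^2-Q_0(1-\tau)^2-\Lambda(2-d-\ep-\tau).
\end{align*}

\subsection{Proof of Proposition \ref{prop:neg}}
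The two lemmas below give $C>0$, $\Lambda>0$ and $D<2\sqrt{\Lambda\rho C}$. This contradicts \eqref{eq:final} and proves the proposition.

\begin{lemma}\label{lem:C}
We have $C\ge\max\{\frac14,0.94x^2\}$. If $d\le\frac15$ and $x\ge\frac25$, then $C\ge\frac74x^2$.
\end{lemma}

\begin{proof}
Expanding gives $C=\frac{3x^2}{2\ep}+\frac32\ep\xi^2+C_0-C_1x+C_2x^2+R$, where
\begin{align*}
C_0&=\tfrac32-(1-h)(1+h)^2+\tfrac\ep2(1-h)(3-h)\ \ge\ 0.314+0.77\ep,\\
C_1&=\tfrac12+4h-2h^3+\ep(\tfrac32-2h-h^2)\ \le\ 2.68-0.55\ep,\\
C_2&=-h-h^2+h^3+\tfrac\ep2h^2\ \ge\ -1+0.45\ep,\\
R&=\ep^2h(x-\xi^2)+\zeta^2\chi\big(x^2/\ep+3x-1+\ep(x-\xi^2)\big).
\end{align*}
The three inequalities are affine in $\ep$. At $\ep=0$ and $\ep=\frac38$ they follow by computing the extrema of cubics on $-\frac1{60}\le h\le1$.

If $x\le\frac25$, then $R\ge-\frac38\ep\xi^2-0.017$ and $0.77+0.55x+0.45x^2+\frac98\xi^2\ge1.467$. Hence
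\[
C\ge0.297-2.68x-x^2+\frac{3x^2}{2\ep}+1.467\ep\ge0.297+0.286x-x^2>\tfrac14 .
\]
If $x\ge\frac25$, then $R\ge-0.003$ and $0.77+0.55x+0.45x^2+\frac32\xi^2\ge\frac32$. The function $x^2/\ep+\ep$ decreases for $\ep\le\frac38$, so
\[
C\ge0.873-2.68x+3x^2\ge\max\{\tfrac14,0.94x^2\}.
\]
If in addition $d\le\frac15$, then $h\le0.3875$, so $C_1\le1.94+0.56\ep$ and $C_2\ge-0.48$. The resulting lower bound again decreases in $\ep$. At $\ep=\frac38$ it gives $C\ge1.162-3.275x+4.08x^2\ge\frac74x^2$.
\end{proof}

\begin{lemma}\label{lem:LD}
In case \textup{(a)}, $\Lambda C\ge0.031$ and $D\le0.35\sqrt\rho$. In case \textup{(b)}, $\Lambda C\ge0.15$ and $D\le0.77\sqrt\rho$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We bound $\Lambda C$ in case (a). If $\ell>1$, then $\ddot UT\zeta^2\ge(1+2\ep)/160$. We will use
\begin{equation}\label{eq:amgm}
\alpha\xi+\epsilon x^2/\xi\ge2\sqrt{\epsilon(\alpha+\epsilon)}-2\epsilon\qquad(\alpha,\epsilon>0).
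\end{equation}

Suppose first that $d\le\frac15$. Then $\ell=(1-d)/(2\ep)>1$, and
\[
\Lambda\ge\frac{1-\ep^2}2\xi-\frac{(1-\ep)^2}{16}-0.013(1+10\ep)+\frac{1+2\ep}{160}\,\frac{x^2}\xi .
\]
For $d\ge0$ this holds because the terms with $d$ in \eqref{eq:E2} have a nonnegative sum. For $d<0$, the terms with $d$ in \eqref{eq:E1} and \eqref{eq:E2} together contribute at least $-0.016>-(1-\ep)^2/16$. The right side is concave in $\ep$. Checking $\ep=0$ and $\ep=\frac38$ with \eqref{eq:amgm}, we get $\Lambda\ge\max\{0.0245,\xi/6\}$, and also $\Lambda\ge\frac18$ for $\xi\ge\frac12$. Lemma \ref{lem:C} then gives $\Lambda C\ge\frac74\cdot0.853^2\cdot0.0245>0.031$ for $\xi\le\frac12$, and $\Lambda C\ge\frac1{32}$ for $\xi\ge\frac12$.

Now suppose that $d\ge\frac15$. The right side of \eqref{eq:E1} increases with $d$, and so does its sum with that of \eqref{eq:E2}. Hence
\[
2G\ge-0.053+0.07\ep,\qquad 2G+Q/\zeta\ge0.66-0.7\ep .
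\]
Note that $2G+Q\tau=2Gx+(2G+Q/\zeta)\xi$. If $\ell>1$, we obtain a lower bound for $\Lambda$ that is affine in $\ep$, and \eqref{eq:amgm} at $\ep=0$ and $\ep=\frac38$ gives
\[
\Lambda\ge\max\{0.045,\xi/3\}.
\]
If $\ell\le1$, then $\ep\ge(1-d)/2$ and $d\ge0.26$. So $2G\ge0.045$ by \eqref{eq:E1}, and the same bound holds. Lemma \ref{lem:C} gives $\Lambda C\ge0.94\cdot0.865^2\cdot0.045>0.031$ for $\xi\le\frac12$, and $\Lambda C\ge\frac1{24}$ for $\xi\ge\frac12$.

\smallskip\noindent\textbf{Step 2.} We bound $D$ in case (a), where $\rho_0>0$. Since $\Lambda\ge2G+Q\tau$,
\[
D\le D_*(\tau):=\rho\big(1+(2-\zeta\tau)h\big)^2-Q\big(1-(d+\ep)\tau\big)-2G(2-d-\ep-\tau).
\]
This is convex in $\tau$, so it is enough to treat $\tau=0$ and $\tau=1$.

By \eqref{eq:E1} and \eqref{eq:E3},
\[
D_*(0)\le2d^2(1-d)+\tfrac17d_++(2-d-\ep)\big((1-\ep)d-4d^2+0.013(1+10\ep)\big).
\]
For $d<0$ this is less than $0.11<0.35\sqrt{\rho_0}$. For $d\ge0$ its second derivative in $\ep$ is at least $-0.26$, so it exceeds its linear interpolant on $[0,\frac38]$ by less than $0.005$. As $\sqrt{\rho_0}$ is concave in $\ep$, the bound $D_*(0)\le0.35\sqrt{\rho_0}$ follows from the two inequalities
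\begin{align*}
0.031+2.13d-7d^2+2d^3&\le0.35\sqrt{(1-d)/2},\\
0.106+1.097d-5.125d^2+2d^3&\le0.35\sqrt{(5/8-d)/2},
\end{align*}
which hold on $[0,0.55]$.

Next let $k_1=1+(1-\ep)h\le1.55$, so that $D_*(1)=\rho_0\big(k_1^2-2(2G+Q)\big)+pk_1^2$. By \eqref{eq:E4},
\[
k_1^2-2(2G+Q)\le\tfrac14\ep^2\zeta^2+(1-\ep+3\ep^2+\ep^3)d-(3-6\ep-\ep^2)d^2+0.09\le0.174+3\ep d_+ .
\]
For $d\ge0$, the last step uses convexity in $\ep$ and the values at $\ep=0$ and $\ep=\frac38$. Now $4\ep d_+\le(1-2\rho_0)^2$, and
\[
\sqrt{\rho_0}\,\big(0.174+\tfrac34(1-2\rho_0)^2\big)\le0.22\qquad(0\le\rho_0\le0.51).
\]
Also $\ell\ge0.6$, so \eqref{eq:box} gives $p\le0.045\sqrt\rho$. Hence $D_*(1)\le(0.22+0.11)\sqrt\rho$.

\smallskip\noindent\textbf{Step 3.} In case (b), $\Lambda C\ge0.15$ by Lemma \ref{lem:C}. Since $2-d-\ep-\tau\ge2\rho-2p+x$,
\[
D\le\rho(k^2-1.2)-0.6x+0.066\sqrt\rho .
\]
By convexity in $x$, it suffices to show $\rho(k^2-1.2)-0.6x\le0.7\sqrt\rho$ at $x=0$ and $x=1$. From \eqref{eq:box} we have $\rho\le0.51(1-h)$. At $x=0$ we use
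\[
\sqrt{0.51(1-h)}\,\big((1+h)^2-1.2\big)\le0.67 .
\]
At $x=1$, the number $Z=\rho((1+2h)^2-1.2)$ satisfies $Z\le0.75$ and $Z\le7.8\rho$. Therefore $Z-0.6\le0.2Z\le0.49\sqrt\rho$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that on a strictly horo-convex domain, $W\ge0$ implies $W>0$. At a critical point, $W=A>0$ by Theorem \ref{thm:ZZ}. Suppose that $E=re_1+s\nu\ne0$ is a null vector at a regular point. Propositions \ref{prop:pos} and \ref{prop:neg} force $s=0$. Then $We_1=0$, and \eqref{eq:null} gives $N_2=0$. So $We_\alpha=0$ for all $\alpha$. This means $H_{\alpha\beta}=a\delta_{\alpha\beta}$, which contradicts \eqref{eq:ZZ} and proves the claim.

Let $\Omega$ be strictly horo-convex, and join it to a small ball by Proposition \ref{prop:deform}. Along this path the eigenvalue varies continuously, and so does the normalized eigenfunction, with all its derivatives up to the boundary. The set of parameters for which $W>0$ is nonempty and open by Proposition \ref{prop:start}, and it is closed by the claim. Hence $W>0$ in $\Omega$. Restricting to $\nu^\perp$ gives $(A_{\alpha\beta})>a(\delta_{\alpha\beta})$, so all principal curvatures of $\Sigma_t$ exceed $1$.

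If $\Omega$ is only horo-convex, apply this to its dilates from Proposition \ref{prop:deform}. Their eigenfunctions converge locally smoothly to $u$. Hence $v$ is convex, so every $\Sigma_t$ is regular, and $(A_{\alpha\beta})\ge a(\delta_{\alpha\beta})$ on it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The closure of $\Omega$ is a Hausdorff limit of finite intersections of horoballs $\{b_i\le0\}$, where the $b_i$ are Busemann functions. For $0<\epsilon<1$ let $f=\epsilon\log\sum_ie^{b_i/\epsilon}$. From $\nabla^2b_i=g-db_i\otimes db_i$ we get $|\nabla f|\le1$ and $\nabla^2f\ge g-df\otimes df$. So the sets $\{f<0\}$ provide smooth horo-convex domains converging to $\Omega$. As all these domains are convex, their normalized eigenfunctions converge locally uniformly to $u$.

Horo-convexity of the superlevel sets is equivalent to the inequality $u\ge\min\{u(q_1),u(q_2)\}$ on every horocyclic arc with endpoints $q_1,q_2\in\Omega$. This inequality passes to the limit.
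\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We use a neck, in the spirit of \cite{Sh,BC}. In Fermi coordinates about a geodesic,
\[
g=dr^2+\cosh^2r\,dt^2+\sinh^2r\,g_{\mathbb S^{n-2}},
\]
and the smallest principal curvature of the tube $\{r<R\}$ is $\tanh R$. Let $\lambda(R)$ be the first Dirichlet eigenvalue of $\Delta$ acting on functions of $r\in[0,R]$. It is strictly decreasing in $R$.

Fix $R$ with $\tanh R>\kappa_0$. Take a smooth even function $f$ with values in $[R,R+2]$, equal to $R$ on $[-1,1]$ and to $R+2$ outside $[-2,2]$. For large $l$, the boundary of $\{r<f(t/l)\}$ has principal curvatures greater than $\kappa_0$. Intersect this set with a ball centered at $r=t=0$, so large that the part $|t|\le3l$ is unaffected. Near their boundaries, both sets have defining functions $\varphi$ with $\nabla^2\varphi>\kappa_0|\nabla\varphi|g$, and a regularized maximum preserves this inequality. Rounding the edge in this way gives a smooth bounded domain $\Omega_l$, symmetric under $t\mapsto-t$, with principal curvatures greater than $\kappa_0$.

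A test function supported in $2l<t<3l$ shows that the first eigenvalue of $\Omega_l$ satisfies $\lambda\le\lambda(R+2)+o(1)$. Let $\Phi(r)>0$ be the decreasing eigenfunction belonging to $\lambda(R+1)$. For a fixed small $\epsilon>0$ and all large $l$, we have $(\Delta+\lambda)(\Phi\cosh\epsilon t)\le0$. Normalize $\max u=1$. The maximum principle for $\Delta+\lambda$ holds on the proper subdomain $\{r<R,\ |t|<l\}$, and there it gives
\[
u\le\frac{\Phi(r)\cosh\epsilon t}{\Phi(R)\cosh\epsilon l}.
\]
So $u<\frac12$ on $\{t=0\}$ when $l$ is large. Since $u$ is even in $t$, the set $\{u>\frac12\}$ is disconnected.
\end{proof}

\section*{AI use disclosure}
This paper was written by an AI system. The computations, including the numerical constants in Sections \ref{sec:pos} and \ref{sec:neg}, were carried out without computer algebra or numerical software.

\end{document}
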